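\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}_{\alpha,\beta}(\mathcal{P})}
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Multichannel Sequential Detection with Non-i.i.d.\ Data:\\
A Short Proof of Asymptotic Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the sequential detection of a signal that occupies an unknown subset of several independent data streams. A theorem of Fellouris and Tartakovsky states that the generalized and the mixture sequential likelihood ratio tests are asymptotically optimal for the moments of the sample size up to order $r$ if the normalized local log-likelihood ratios converge $r$-completely, and for all moments if the log-likelihood ratios have independent increments and obey the strong law. We give a short, elementary proof of all these assertions. Under every hypothesis, both tests are bounded by a passage time of the slowest channel. The weak law of large numbers identifies the sharp constant, so only a crude bound on this passage time is needed. We obtain it by counting deviations in the first case and by doubling the time horizon in the second. No maximal form of the strong law and no renewal theory are used. With independent increments, the proof needs only the weak law.
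\end{abstract}

\section{Introduction}

Surveillance and monitoring systems often observe many data streams at once and must decide quickly whether any of them carries a signal, without knowing which streams might be affected. Two natural procedures stop when the maximum, or a weighted average, of the likelihood ratios of the candidate subsets leaves an interval. They are known as the Generalized and the Mixture Sequential Likelihood Ratio Tests (G-SLRT and M-SLRT).

The asymptotic theory of such tests for non-i.i.d.\ data goes back to Lai \cite{Lai}, who treated two simple hypotheses under $r$-quick convergence of the normalized log-likelihood ratio (LLR). Tartakovsky, Li and Yaralov \cite{TLY} treated a signal in one unknown channel. Fellouris and Tartakovsky \cite[Theorems IV.2, IV.3 and V.1]{FT} allowed an arbitrary class of affected subsets. Their result is that both tests asymptotically minimize the first $r$ moments of the sample size under $r$-complete convergence, and all moments under independent increments and the strong law. Later accounts and extensions include \cite{Tbook,T24,TBFX}.

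The proof in \cite{FT} has several components. The lower bound changes measure at the stopping time, and so requires a lemma on the running maximum of the LLR; the same route is followed in \cite{T24}. The upper bound transfers $r$-complete convergence from channels to subsets, and then estimates the tail integrals of two different passage times with sharp constants. Independent increments are handled by a multidimensional renewal theorem.

Our goal is to prove the same result without these components. We first show that the normalized sample size converges in probability, which takes only the weak law of large numbers. What remains is the uniform integrability of one family of passage times, which depends neither on the test nor on the class of subsets, and here constants no longer matter. Under $r$-complete convergence, the whole family is dominated by a single random variable. Under independent increments, each doubling of the time horizon multiplies a bound on its tail by an arbitrarily small factor. The second argument also bypasses a gap in the proof of the renewal theorem in \cite{FT}; see Remark~\ref{rem:gap}.

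Several ingredients are borrowed. The lower bound is the fixed-time change of measure used by Garivier and Kaufmann \cite[Sec.~3]{GK} for Gaussian data, and the error bounds are classical. The number of deviations in the law of large numbers was studied by Slivka and Severo \cite{SS}, and more recently in \cite{EH}; it plays here the part that the last deviation time plays in \cite{Lai}. Splitting time into independent blocks is an idea of Stein \cite{Stein}, whose blocks have equal length. Our contribution is the reduction in Lemma~\ref{lem:red}, its combination with the deviation count, and the doubling estimate in Theorem~\ref{th:ind}. All comparisons with \cite{FT} refer to its arXiv version. We have not been able to consult the journal version or the monograph \cite{Tbook}.

Section~\ref{sec:form} sets up the problem, and Section~\ref{sec:lb} gives the lower bounds. Section~\ref{sec:tests} proves the asymptotic optimality of both tests. Section~\ref{sec:ex} shows by an example why independent increments need their own argument, and Section~\ref{sec:conc} concludes.

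\section{Problem Formulation}\label{sec:form}

We observe $K$ mutually independent streams $(X_t^k)_{t\ge1}$, $1\le k\le K$, and write $\cF_t$ for the $\sigma$-algebra generated by all of them up to time $t$. Stream $k$ has law $\Pro_0^k$ (noise) or $\Pro_1^k$ (signal). These two laws are equivalent on every finite horizon, and $Z_t^k$ denotes the LLR of $\Pro_1^k$ against $\Pro_0^k$ for the first $t$ observations, with $Z_0^k=0$.

Let $\cP$ be a nonempty class of nonempty subsets of $\{1,\dots,K\}$. Under $\Pro_0$ all streams are noise, and under $\Pro^\cA$ exactly those in $\cA$ carry a signal. Thus
\[
\Lambda_t^\cA:=\frac{d\Pro^\cA}{d\Pro_0}\Big|_{\cF_t}=e^{Z_t^\cA},
\qquad Z_t^\cA:=\sum_{k\in\cA}Z_t^k .
\]
A sequential test $(\tau,d)$ consists of an $(\cF_t)$-stopping time $\tau$ and an $\cF_\tau$-measurable decision $d\in\{0,1\}$, made on $\{\tau<\infty\}$. For $\alpha,\beta\in(0,1)$, put
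\[
\cC:=\Big\{(\tau,d):\ \Pro_0(d=1)\le\alpha,\ \ \max_{\cA\in\cP}\Pro^\cA(d=0)\le\beta\Big\}.
\]
We let $\alpha_{\max}:=\max(\alpha,\beta)\to0$, with no restriction on the relative rates of $\alpha$ and $\beta$.

Let $I_0^k,I_1^k$ be positive finite numbers, and set $I_i^\cA:=\sum_{k\in\cA}I_i^k$ and $I_0:=\min_{\cA\in\cP}I_0^\cA$. To treat all hypotheses together, we write $\Pro$ for the true law, which is $\Pro_0$ or some $\Pro^\cA$ with $\cA\in\cP$, and $\Exp$ for its expectation. We orient each LLR toward the truth:
\[
(L_t^k,I^k):=
\begin{cases}
(Z_t^k,\,I_1^k)&\text{if stream $k$ carries a signal under $\Pro$},\\
(-Z_t^k,\,I_0^k)&\text{otherwise}.
\end{cases}
\]
In either case $e^{-L_t^k}$ is the density of the false law of stream $k$ with respect to the true one, so
\begin{equation}\label{mean}
\Exp\big[e^{-L_t^k}\big]=1 .
\end{equation}
Our basic assumption is the weak law of large numbers: for every $\Pro$ and $k$,
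\begin{equation}\label{wlln}
L_t^k/t\to I^k\quad\text{in $\Pro$-probability as }t\to\infty .
\end{equation}
The benchmark for the sample size is
\begin{equation}\label{m}
m:=
\begin{cases}
|\log\alpha|/I_1^\cA&\text{if }\Pro=\Pro^\cA,\\
|\log\beta|/I_0&\text{if }\Pro=\Pro_0 .
\end{cases}
\end{equation}

\section{Asymptotic Lower Bounds on the Sample Size}\label{sec:lb}

A test that has stopped by a deterministic time $t$ has used only $\cF_t$. We can therefore change measure at time $t$, as in \cite{GK}, and the earlier values of the LLR play no role.

\begin{theorem}\label{th:lb}
Assume \eqref{wlln}. For every $\Pro$ and $\varepsilon\in(0,1)$,
\begin{equation}\label{lbp}
\sup_{(\tau,d)\in\cC}\Pro\big(\tau\le(1-\varepsilon)m\big)\to0
\quad\text{as }\alpha_{\max}\to0 .
\end{equation}
Consequently, $\inf_{\cC}\Exp[\tau^q]\ge(1+o(1))\,m^q$ for every $q>0$.
\end{theorem}

\begin{IEEEproof}
Let $\Pro=\Pro^\cA$, $t=\lfloor(1-\varepsilon)m\rfloor$ and $x=(1-\varepsilon/2)|\log\alpha|$. The event $F=\{\tau\le t,\ d=1,\ Z_t^\cA\le x\}$ belongs to $\cF_t$, so $\Pro^\cA(F)=\Exp_0[\Lambda_t^\cA\one_F]\le e^x\alpha=\alpha^{\varepsilon/2}$. Hence
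\[
\Pro^\cA(\tau\le t)\le\beta+\alpha^{\varepsilon/2}+\Pro^\cA(Z_t^\cA>x).
\]
The right-hand side is the same for all tests. It tends to zero because $Z_t^\cA/t\to I_1^\cA$ in probability, whereas $\lim x/t>I_1^\cA$. For $\Pro=\Pro_0$, choose $\cA\in\cP$ with $I_0^\cA=I_0$ and repeat the argument with the two laws, the two decisions and the two error levels interchanged, and with $-Z^\cA$ in place of $Z^\cA$. The last assertion follows from $\Exp[\tau^q]\ge(1-\varepsilon)^qm^q\,\Pro(\tau>(1-\varepsilon)m)$, since $\varepsilon$ is arbitrary.
\end{IEEEproof}

\section{The Generalized and Mixture Sequential Likelihood Ratio Tests}\label{sec:tests}

Fix positive weights $(w_\cA)_{\cA\in\cP}$ with minimum $w\le1$ and sum $W\ge1$. Let $(U_t)$ be any adapted statistic such that
\begin{equation}\label{stat}
\max_{\cA\in\cP}w_\cA\Lambda_t^\cA\ \le\ e^{U_t}\ \le\ \sum_{\cA\in\cP}w_\cA\Lambda_t^\cA .
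\end{equation}
For thresholds $a,b>0$, define
\[
\tau_*:=\inf\{t\ge1:U_t\notin(-a,b)\},\qquad
d_*:=\begin{cases}1&\text{if }U_{\tau_*}\ge b,\\0&\text{if }U_{\tau_*}\le-a.\end{cases}
\]
The G-SLRT uses the left end of \eqref{stat} with all weights equal to one, so that $w=1$ and $W=|\cP|$. The M-SLRT uses the right end with $W=1$. The weighted G-SLRT of \cite{FT} uses the left end with $W=1$.

\subsection{Error Control}

We use Ville's inequality \cite{Ville}: a nonnegative martingale with mean $\mu$ ever reaches $[y,\infty)$, $y>0$, with probability at most $\mu/y$.

\begin{lemma}\label{lem:err}
We have $\Pro_0(d_*=1)\le We^{-b}$ and $\Pro^\cA(d_*=0)\le e^{-a}/w$ for all $\cA\in\cP$. In particular, $(\tau_*,d_*)\in\cC$ if
\begin{equation}\label{thr}
b=|\log\alpha|+\log W,\qquad a=|\log\beta|-\log w .
\end{equation}
\end{lemma}

\begin{IEEEproof}
On $\{d_*=1\}$, the $\Pro_0$-martingale $\sum_\cA w_\cA\Lambda_t^\cA$, which has mean $W$, reaches $[e^b,\infty)$. On $\{d_*=0\}$, the $\Pro^\cA$-martingale $1/\Lambda_t^\cA$, which has mean one, reaches $[we^a,\infty)$.
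\end{IEEEproof}

For the G-SLRT and the M-SLRT, \eqref{thr} gives exactly the thresholds of \cite{FT}. From now on we allow, more generally, any thresholds for which
\begin{equation}\label{adm}
(\tau_*,d_*)\in\cC,\qquad b\sim|\log\alpha|,\qquad a\sim|\log\beta|
\quad\text{as }\alpha_{\max}\to0 .
\end{equation}
The optimality property to be proved is that, as $\alpha_{\max}\to0$,
\begin{equation}\label{opt}
\begin{aligned}
\Exp_0[\tau_*^q]&\sim\Big(\frac{|\log\beta|}{\min_{\cA\in\cP}I_0^\cA}\Big)^q\sim\inf_{(\tau,d)\in\cC}\Exp_0[\tau^q],\\
\Exp^\cA[\tau_*^q]&\sim\Big(\frac{|\log\alpha|}{I_1^\cA}\Big)^q\sim\inf_{(\tau,d)\in\cC}\Exp^\cA[\tau^q]\quad\text{for every }\cA\in\cP .
\end{aligned}
\end{equation}

\subsection{Reduction to the Slowest Channel}

The ratio $L_t^k/I^k$ measures the evidence in channel $k$ in units of time. We follow the smallest of these ratios and its passage times:
\[
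Y_t:=\min_{1\le k\le K}\frac{L_t^k}{I^k},\qquad
\nu_n:=\inf\{t\ge1:Y_t\ge n\},\quad n=2,3,\dots
\]

\begin{lemma}\label{lem:red}
Assume \eqref{wlln} and \eqref{adm}, and let $r>0$. If $\{(\nu_n/n)^r\}_{n\ge2}$ is uniformly integrable under every $\Pro$, then \eqref{opt} holds for all $0<q\le r$.
\end{lemma}

\begin{IEEEproof}
On $\{Y_t\ge n\}$, the inequalities \eqref{stat} give $U_t\ge nI_1^\cA+\log w$ if $\Pro=\Pro^\cA$, and $U_t\le-nI_0+\log W$ if $\Pro=\Pro_0$. Take $n=\lceil(b-\log w)/I_1^\cA\rceil$ in the first case and $n=\lceil(a+\log W)/I_0\rceil$ in the second. Then
\[
\tau_*\le\nu_n\qquad\text{and}\qquad n\sim m\to\infty .
\]
By \eqref{wlln}, $Y_t/t\to1$ in probability, so for every $\varepsilon>0$,
\[
\Pro\big(\tau_*>(1+\varepsilon)n\big)\le\Pro\big(Y_{\lfloor(1+\varepsilon)n\rfloor}<n\big)\to0 .
\]
Together with \eqref{lbp}, this shows that $\tau_*/n\to1$ in probability. The variables $(\tau_*/n)^q\le1+(\nu_n/n)^r$ are uniformly integrable, so $\Exp[\tau_*^q]\sim n^q\sim m^q$. By Theorem~\ref{th:lb}, the infimum in \eqref{opt} lies between $(1+o(1))\,m^q$ and $\Exp[\tau_*^q]$.
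\end{IEEEproof}

\subsection{Asymptotic Optimality Under $r$-Complete Convergence}

The hypothesis of \cite[Theorem IV.2]{FT} is that $L_t^k/t$ converges to $I^k$ \emph{$r$-completely} for every $\Pro$ and $k$, that is,
\begin{equation}\label{rc}
\sum_{t=1}^\infty t^{r-1}\,\Pro\big(|L_t^k/t-I^k|>\varepsilon\big)<\infty
\quad\text{for all }\varepsilon>0 .
\end{equation}

\begin{theorem}\label{th:rc}
Let the thresholds satisfy \eqref{adm}. If \eqref{rc} holds for some real $r\ge1$, then \eqref{opt} holds for all $0<q\le r$.
\end{theorem}

\begin{IEEEproof}
The terms in \eqref{rc} tend to zero, which gives \eqref{wlln}. Call a time $t\ge1$ \emph{slow} if $Y_t<t/2$, and let $N$ be the total number of slow times. Every $t$ with $2n\le t<\nu_n$ is slow, since $Y_t<n\le t/2$. Therefore
\begin{equation}\label{count}
\nu_n\le2n+N .
\end{equation}
The $j$th slow time is at least $j$, so
\[
N^r\le r\sum_{j=1}^Nj^{r-1}\le r\sum_{t=1}^\infty t^{r-1}\one_{\{Y_t<t/2\}}
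\le r\sum_{k=1}^K\sum_{t=1}^\infty t^{r-1}\one_{\{L_t^k/t<I^k/2\}} .
\]
By \eqref{rc}, the right-hand side has finite mean. Thus every $(\nu_n/n)^r$ is dominated by the integrable variable $(2+N)^r$, and Lemma~\ref{lem:red} applies.
\end{IEEEproof}

\begin{remark}
The fraction $1/2$ can be replaced by any $c\in(0,1)$, with $\lceil n/c\rceil$ in place of $2n$. It therefore suffices to have \eqref{wlln} and $\sum_tt^{r-1}\Pro(L_t^k<cI^kt)<\infty$ for a \emph{single} $c>0$, however small. The one-sided variant noted in \cite{FT} asks for the strong law and for every $c<1$.
\end{remark}

\subsection{Asymptotic Optimality Under Independent Increments}

The next theorem contains \cite[Theorem IV.3]{FT} and the second part of \cite[Theorem V.1]{FT}, which assume almost sure convergence in \eqref{wlln}.

\begin{theorem}\label{th:ind}
Let the thresholds satisfy \eqref{adm}. If \eqref{wlln} holds and each $Z^k$ has independent increments under $\Pro_0^k$ and under $\Pro_1^k$, then \eqref{opt} holds for all $q>0$.
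\end{theorem}

\begin{IEEEproof}
Fix $p>0$ and set $\delta=2^{-p-1}$. Consider one channel, drop its index, and put $D_t=L_{2t}-L_t$. By \eqref{mean} and independence, $\Exp[e^{-D_t}]=1$. For $n\ge2$, Jensen's inequality gives $\Exp[e^{-L_t/n}]\le1$ and $\Exp[e^{-2D_t/n}]\le1$. Splitting according to whether $D_t\ge It/2$ and using the Cauchy--Schwarz inequality, we get
\[
\Exp\big[e^{-D_t/n}\big]\le e^{-It/(2n)}+\Pro(D_t<It/2)^{1/2}.
\]
By \eqref{wlln}, $D_t/t\to I$ in probability. Hence there is an integer $M\ge1$, independent of $n$ and of the channel, such that the right-hand side is at most $\delta$ whenever $t\ge Mn$.

For $t=2^jMn$ with $j\ge0$, the terms of $L_t=L_{Mn}+\sum_{i=0}^{j-1}D_{2^iMn}$ are independent. Markov's inequality then yields
\[
\Pro(L_t<nI)\le e^{I}\,\Exp\big[e^{-L_t/n}\big]\le e^{I}\delta^j .
\]
Summing over the channels, with $C=\sum_ke^{I^k}$, we obtain
\begin{equation}\label{double}
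\Pro(\nu_n/n>2^jM)\le\Pro(Y_{2^jMn}<n)\le C\delta^j .
\end{equation}
Consequently, for all $n\ge2$,
\[
\Exp[(\nu_n/n)^p]\le M^p+\sum_{j=0}^\infty(2^{j+1}M)^p\,C\delta^j=M^p(1+2^{p+1}C).
\]
Since $p$ is arbitrary, $\{(\nu_n/n)^r\}_{n\ge2}$ is uniformly integrable for every $r>0$, and Lemma~\ref{lem:red} applies.
\end{IEEEproof}

\begin{remark}
Any large thresholds $a,b$ have the form \eqref{thr}, with $\alpha=We^{-b}$ and $\beta=e^{-a}/w$. So under the assumptions on the LLRs in either theorem, and for the same $q$, we have $\Exp_0[\tau_*^q]\sim(a/I_0)^q$ and $\Exp^\cA[\tau_*^q]\sim(b/I_1^\cA)^q$ as $\min(a,b)\to\infty$. This recovers \cite[Theorem IV.1]{FT}.
\end{remark}

\begin{remark}\label{rem:gap}
In \cite{FT}, the case of independent increments rests on the renewal theorem \cite[Lemma 4.3]{FT}. Its proof bounds the tail of the waiting time for one further unit of evidence by a geometric sequence. The ratio of that sequence is $\max_k\sup_t\Exp[\exp\{\lambda(\xi_t^k)^-\}]$, where $\xi_t^k$ are the increments and $\lambda>0$. This ratio is at least one, so the bound does not decay. A different ratio would not help, because the example below shows that these waiting times need not have uniformly bounded moments. Theorem~\ref{th:ind} shows that the optimality statement is nevertheless correct.
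\end{remark}

\section{An Example}\label{sec:ex}

This section is not needed for the proofs. It shows that independent increments and the strong law do not imply \eqref{rc}, even for $r=1$ and even for the left tail.

Let $K=1$, and for $i\ge2$ put $h_i=\lceil\sqrt i\,\rceil$ and $g_i=2^i/h_i$. In the block $(2^i,2^{i+1}]$, mark the $h_i$ times $2^i+\lceil lg_i\rceil$, $1\le l\le h_i$. The observations are independent and equal zero at unmarked times. At a marked time of block $i$, the observation is zero with probability $i^{-2}$. Otherwise it is $\pm1$, with odds $e^{g_i}:1$ in favor of $+1$ under signal and of $-1$ under noise. The LLR increment is then $g_iX_t$.

Since $\sum_ih_i(i^{-2}+e^{-g_i})<\infty$, almost surely $L$ increases by $g_i$ at every marked time of every sufficiently late block $i$. As $h_ig_i=2^i$ and $g_i=o(2^i)$, it follows that $L_t/t\to1$ almost surely under both hypotheses. Thus Theorem~\ref{th:ind} applies.

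On the other hand, all observations in block $i$ are zero with probability $i^{-2h_i}=e^{-o(i)}$. In that event $L_t<2^i$ throughout the block, so $L_t<2t/3$ at its last $2^{i-1}$ times. Hence
\[
\sum_{t=1}^\infty\Pro(L_t<2t/3)\ge\sum_{i=2}^\infty2^{i-1}i^{-2h_i}=\infty .
\]
Moreover, the gaps between marked times tend to infinity. So the time needed to gain one more unit after $\nu_n$ tends to infinity almost surely as $n\to\infty$.

\section{Conclusion and Remarks}\label{sec:conc}

The first-order optimality of the G-SLRT and the M-SLRT separates into two facts. The weak law of large numbers determines the sample size in probability, both for the lower bound and for the tests. The additional assumptions serve only to provide uniform integrability, through \eqref{count} under $r$-complete convergence and through \eqref{double} under independent increments. Neither estimate involves the class $\cP$, the weights or the test statistic, so one proof covers every statistic between the maximum and the sum in \eqref{stat}. As in \cite{FT}, the number of channels is fixed throughout.

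\end{document}
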